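\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{An asymptotically exact algorithm for counting large loops in directed expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in a sparse directed expander with few short loops, every collection of disjoint loops can be turned into one loop by changing a vanishing fraction of the links. The expansion may be any positive constant, and the network need not be random or regular. We deduce a deterministic linear-time algorithm that gives the entropy of the large loops, and the relative length of the longest loop, to any fixed accuracy. If the network is also locally tree-like, the Bethe free energy of Bianconi and Gulbahce is asymptotically exact, and a convergent variant of their Belief-Propagation equations computes it.
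\end{abstract}

\section{Introduction}

Feedback in a directed network is carried by its directed loops, so the number of loops of each length is a basic structural quantity. It cannot be read off from the undirected network. Many real networks are highly clustered when directions are ignored, and yet have few short directed loops \cite{BGM}.

Loops whose length is proportional to the number $N$ of nodes are hard to count. There can be exponentially many of them. Moreover, unless P${}={}$NP, the longest directed loop cannot be approximated in polynomial time within a factor $N^{1-\eps}$ \cite{BHK}. Bianconi and Gulbahce \cite{BG} proposed a Belief-Propagation (BP) heuristic for the problem, extending the undirected method of \cite{MMS,MS}. It rests on three unproved steps: single loops are replaced by packings of disjoint loops, the packings are counted in the Bethe approximation, and the iteration is assumed to converge.

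The counting of packings is now well understood, because their generating function is a permanent. There is a randomized approximation scheme \cite{JSV}. Deterministic approximations within $e^{\eps N}$ were found first for expanders \cite{GK} and recently for all nonnegative matrices \cite{DJ2,KLM}. The Bethe functional is concave \cite{Vontobel}, and it is asymptotically exact at large girth \cite{DJ1}. These results bound the number of single loops only from above.

Work on single loops in sparse networks has concentrated on the longest one. Its relative length has a limit in random directed networks of large mean degree \cite{AF}, and in undirected ones of any mean degree \cite{BWY}. Nearly regular undirected expanders of polylogarithmic degree have almost spanning loops \cite{CHS}. The closest result to ours is that of Ma and Zhao \cite{MZ}, who build on an argument of Segal and Verstra\"ete. They show that long disjoint loops in an undirected expander can be replaced by one loop of almost the same total length. Their construction uses the freedom to traverse a path in either direction, which a directed network does not offer.

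In this paper we justify the passage from packings to single loops in every sparse directed expander with few short directed loops (Theorem 1). We then obtain the whole entropy curve in linear time (Theorem 2). To our knowledge this is the first such guarantee for a general class of sparse directed networks. The class allows hubs and undirected clustering. In Section 2 we derive regularized BP equations. In Section 3 we show that packings and single loops have the same entropy. Section 4 gives the algorithm and its guarantee, and Section 5 gives examples.

\section{Derivation of the regularized BP equations}

Let $G$ have $N$ nodes and $M$ links, with no self-links or repeated links. Paths and loops are directed and visit no node twice. We write $\cN_L$ for the number of loops of length $L$, and we regard the empty set as the single loop of length zero. The quantities of interest are the entropy $N^{-1}\ln\cN_L$, the largest length $L_{\max}$, and
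\begin{equation}
f(u)=\frac1N\ln\sum_L u^L\cN_L .
\end{equation}
A \emph{configuration} is a set of links with at most one link entering and at most one leaving each node. It is a disjoint union of loops and open paths. A \emph{packing} is a configuration with no open path.

Form a bipartite graph $B$ with a plus vertex $i^+$ and a minus vertex $i^-$ for each node $i$. A link $i\to j$ gives an edge $e=i^+j^-$ of weight $w_e=u$. Each node also gives an \emph{idle} edge $i^+i^-$ of weight $1$. A configuration $F$ defines a matching $\mu(F)$, made of its links and of the idle edges of the nodes it misses. Conversely, the links of any matching form a configuration, in which each open path has an unmatched vertex at both ends. Packings correspond bijectively to perfect matchings.

As in \cite{GK}, we give each unmatched vertex a small weight $z$:
\begin{equation}
Z(B)=\sum_{\mu}z^{2N-2|\mu|}\prod_{e\in\mu}w_e,\qquad f(u,z)=\frac1N\ln Z(B),
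\end{equation}
where the sum is over all matchings. At $z=0$ this is the relaxed partition function of \cite{BG}.

Let $z>0$. For an induced subgraph $H$ of $B$ define $Z(H)$ in the same way, and put $r(H,a)=Z(H-a)/Z(H)$. Conditioning on the partner of $a$ gives the classical recursion \cite{Godsil}
\begin{equation}
r(H,a)=\frac1{z+\sum_{c\sim a}w_{ac}\,r(H-a,c)} .
\label{rec}
\end{equation}
For any ordering of the vertices,
\begin{equation}
Nf(u,z)=-\sum_{k=1}^{2N}\ln r(B-\{a_1,\dots,a_{k-1}\},a_k).
\label{tel}
\end{equation}
BP remembers only the last deleted vertex:
\begin{equation}
h_{a\to b}=\frac1{z+\sum_{c\sim a,\,c\ne b}w_{ac}h_{c\to a}} .
\label{h}
\end{equation}
For a link $i\to j$ write $y_{i\to j}=h_{i^+\to j^-}$ and $\hat y_{j\to i}=h_{j^-\to i^+}$. With $\partial_-i$ the in-neighbours and $\partial_+i$ the out-neighbours of $i$, put
\[
x_i=z+u\sum_{k\in\partial_-i}y_{k\to i},\qquad
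\hat x_i=z+u\sum_{k\in\partial_+i}\hat y_{k\to i}.
\]
The messages on the idle edge of $i$ are $1/x_i$ and $1/\hat x_i$. Eliminating them gives
\begin{equation}
y_{i\to j}=\frac{x_i}{1+x_i(\hat x_i-u\hat y_{j\to i})},\qquad
\hat y_{j\to i}=\frac{\hat x_j}{1+\hat x_j(x_j-uy_{i\to j})} .
\label{BP}
\end{equation}
The equations of \cite{BG} are the case $z=0$.

A positive $z$ forces convergence, by the contraction argument of \cite{Bayati}. Suppose that the weights at each vertex sum to at most $D$. The recursions (\ref{rec}) and (\ref{h}) preserve the interval $[(z+D/z)^{-1},z^{-1}]$. There, in logarithmic variables, the absolute values of their partial derivatives sum to at most $q=D/(D+z^2)<1$. After $n$ steps, the starting values therefore affect the logarithm of the result by at most
\begin{equation}
q^n\ln(1+D/z^2).
\label{decay}
\end{equation}
The same bound holds for (\ref{BP}), which updates the idle edges first and then the links. In particular (\ref{BP}) has a unique positive solution.

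The Bethe functional is defined on edge marginals $p_e\ge0$ for which every $p_a=1-\sum_{e\ni a}p_e$ is nonnegative:
\begin{equation}
\Phi_z(p)=\sum_e\Big[p_e\ln\frac{w_e}{p_e}+(1-p_e)\ln(1-p_e)\Big]+\sum_ap_a\ln\frac z{p_a}.
\end{equation}
Put $f_{\rm Bethe}(u,z)=N^{-1}\max\Phi_z$. At $z=0$ we require all $p_a=0$ and drop the last sum. This is the variational problem of \cite{BG} after the node marginals have been optimized: the optimum makes the entering and leaving links of a visited node independent.

The function $\sum_k[-\xi_k\ln\xi_k+(1-\xi_k)\ln(1-\xi_k)]$ is concave on probability vectors \cite{Vontobel}. Up to linear terms, $2\Phi_z$ is the sum over vertices $a$ of this function, evaluated at $(p_a,(p_e)_{e\ni a})$, and of the binary entropy of $p_a$. Hence $\Phi_z$ is concave (see also \cite{Lelarge}).

Given a positive solution of (\ref{h}), set $h_a=(z+\sum_{c\sim a}w_{ac}h_{c\to a})^{-1}$, and for $e=ab$ set
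\[
p_e=\frac{w_eh_{a\to b}h_{b\to a}}{1+w_eh_{a\to b}h_{b\to a}}=w_eh_{b\to a}h_a .
\]
Then $p_a=zh_a$ and $p_e(1-p_e)=w_eh_ah_b$. These are the stationarity conditions for $z>0$, and the Lagrange conditions for $z=0$. By concavity $p$ is a maximizer. Its value is $-\sum_a\ln h_a+\sum_e\ln(1-p_e)$, that is,
\begin{equation}
Nf_{\rm Bethe}(u,z)=\sum_i\ln(1+x_i\hat x_i)-\sum_{i\to j}\ln(1+uy_{i\to j}\hat y_{j\to i}).
\label{fB}
\end{equation}
Thus whenever the iteration of \cite{BG} reaches a strictly positive fixed point, it returns $f_{\rm Bethe}(u,0)$. (Isolated nodes contribute nothing at $z=0$ and can be omitted.)

\section{Derivation of the entropy of single loops in directed expanders}

For a set $S$ of nodes, let $\partial_+S$ and $\partial_-S$ be its out-neighbours and in-neighbours outside $S$. Fix $0<\alpha\le1$. We call $G$ an \emph{$(\alpha,\delta)$-expander} if
\[
|\partial_+S|\ge\alpha|S|\quad\text{and}\quad|\partial_-S|\ge\alpha|S|
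\qquad\text{whenever }\delta N\le|S|\le N/2 .
\]
When $\delta=0$ we call it an \emph{$\alpha$-expander}. The degree of a node counts both its in-links and its out-links.

\begin{theorem}
For all $\alpha,\eps\in(0,1]$ there is $\delta>0$, and for every $d$ there is then $g$, with the following property. Let $G$ be an $(\alpha,\delta)$-expander with $N\ge g$ and $M\le dN$. Suppose that some set of at most $\delta N$ nodes meets every nonempty loop shorter than $g$. Then every configuration with at most $\delta N$ open paths differs from a single loop in at most $\eps N$ links.
\end{theorem}

The difficulty is that a path joining two loops generally cuts others, and repairing the cuts can create new loops. We therefore set aside a small, well-connected reservoir. We then convert the configuration into open paths, each with many routes from and to the reservoir. This takes a bounded number of stages on widely separated length scales. Finally we join the paths through the reservoir.

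\subsection{Consequences of expansion}

The first lemma is a directed form of the usual pruning of expanders \cite{Kriv}.

\begin{lemma}
Let $G$ be an $(\alpha,\delta)$-expander with $\delta\le\alpha/100$, and let $|W|\le\delta N$. Then $G-W$ contains an induced $(\alpha/4)$-expander that misses at most $6\delta N/\alpha$ nodes of $G$.
\end{lemma}

\begin{proof}
Start from $G-W$. While some set $S$ violates $(\alpha/4)$-expansion in the current network, delete $S$ together with the boundary that is too small. Let $X_+$ and $X_-$ be the unions of the sets deleted for a small out-boundary and a small in-boundary, respectively. Put $x=|X_+|+|X_-|$. The union $W'$ of the deleted boundaries has at most $\alpha x/4$ nodes.

In $G$ we have $\partial_+X_+\subset W\cup W'$. Indeed, a link from $S\subset X_+$ cannot enter an earlier set of $X_-$, since its tail would have been deleted with that set. Likewise $\partial_-X_-\subset W\cup W'$.

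Suppose that $x$ ever exceeds $4\delta N/\alpha$. At the first such time $x\le0.54N$. By symmetry assume $|X_+|\ge x/2$. The complement of $X_+\cup W\cup W'$ has at least $0.3N\ge x/2$ nodes and receives no link from $X_+$. Expansion of the smaller of these two sets gives $\alpha x/2\le\delta N+\alpha x/4$, a contradiction. Hence at most $\delta N+x+\alpha x/4\le6\delta N/\alpha$ nodes are lost.
\end{proof}

Given a matching $\mu$ of $B$, a \emph{$\mu$-walk} moves from plus to minus along any edge, and from minus to plus along an edge of $\mu$. Parts (b) and (c) below follow the short augmenting path arguments of \cite{GK,LN}.

\begin{lemma}
Let $G$ be an $\alpha$-expander and put $t(m)=C_\alpha\ln(eN/m)$, where $C_\alpha$ is a large enough constant.
\begin{itemize}
\item[(a)] From any set of at least $m$ nodes to any other such set there are at least $\alpha m/(4t(m))$ disjoint paths, each with at most $t(m)$ nodes. One-node paths are allowed.
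\item[(b)] Let $S$ be a set of plus vertices and $S'$ a set of minus vertices, each of size at least $m$, which together contain all vertices unmatched by $\mu$. Then some $\mu$-walk goes from $S$ to $S'$ in at most $t(m)$ steps.
\item[(c)] A configuration with $m\ge1$ open paths differs from a packing in $O(m\ln(eN/m))$ links, with a constant depending only on $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Forbid any $\alpha m/4$ or fewer nodes. The set reached from the first set while avoiding them has at least $m/2$ nodes. It therefore grows by a factor of at least $1+\alpha/2$ at each step, until its size exceeds $N/2$. The same holds backwards from the second set, so the two searches meet and give a path with at most $t(m)$ nodes. Choose such paths greedily.

(b) Let $S_n$ be the set of plus vertices reached within $2n$ steps. If $|S_n|\le N/2$, it has at least $(1+\alpha)|S_n|$ neighbours in $B$, counting those along idle edges. Unless one of them lies in $S'$, all are matched, and $|S_{n+1}|\ge(1+\alpha)|S_n|$. Search backwards from $S'$ in the same way. If neither search succeeds earlier, both exceed $N/2$ vertices in $O(\ln(eN/m))$ steps, and an idle edge joins them.

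(c) Suppose that $k$ vertices on each side are unmatched. By (b) there is a $\mu$-walk between them of at most $t(k)$ steps. Erasing its closed subwalks leaves an augmenting path. Augmenting for $k=m,\dots,1$ changes at most $\sum_{k\le m}t(k)=O(m\ln(eN/m))$ edges.
\end{proof}

The reservoir comes from a sprinkling argument of the kind used for percolation on expanders \cite{ABS}. A long directed path keeps the number of cuts small.

\begin{lemma}
For $0<\rho\le\alpha/4$ there is $C\ge2$ such that the following holds for all small enough $\eta>0$. Every $\alpha$-expander with $\eta^CN\ge1$ has node sets $A\subset R$, with $|A|\ge\rho N$ and $|R|\le4\rho N$, such that $R$ contains at least $\eta^CN$ disjoint paths from $S_1$ to $S_2$ whenever $S_1,S_2\subset A$ have at least $\eta N$ nodes each.
\end{lemma}

\begin{proof}
Stop a depth-first search when the finished and unvisited sets have the same size $n$. The stack is a path, and it contains the out-boundary of the finished set. Thus $N-2n\ge\alpha n$, and the stack has at least $\alpha N/3$ nodes. Let $A$ be a subpath with $\lceil\rho N\rceil$ nodes. Form $R$ by adding every other node independently with probability $\rho$. With probability at least $1/2$ we have $|R|\le4\rho N$.

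Put $\theta=\eta^C$. Call $S\subset A$ \emph{coarse} if it is a union of at most $\theta N+1$ intervals of the path, and both $S$ and $A\setminus S$ have at least $\eta N/2$ nodes. There are at most $\exp(O(\theta\ln(1/\theta))N)$ coarse sets. For each of them, Lemma 2(a) gives at least $\alpha\eta N/(8t)$ disjoint paths from $S$ to $A\setminus S$ with at most $t=O(\ln(1/\eta))$ nodes. These paths lie in $R$ independently, each with probability at least $\rho^t$.

For $C$ large, the expected number that lie in $R$ is at least $\sqrt\theta N$. By Chernoff's bound, fewer than $\theta N$ do so with probability at most $\exp(-\sqrt\theta N/8)$. For small $\eta$ the sum of these probabilities over the coarse sets is below $1/2$. Fix $R$ with $|R|\le4\rho N$ for which no coarse set fails.

Suppose that a set $X$ of fewer than $\theta N$ nodes meets every path from $S_1$ to $S_2$ in $R$. Let $S$ consist of the nodes of $A$ reachable from $S_1\setminus X$ in $R-X$. It meets each interval of $A\setminus X$ in a final subinterval, contains $S_1\setminus X$, and avoids $S_2$. So $S$ is coarse. But $X$ meets every path in $R$ from $S$ to $A\setminus S$, a contradiction. Menger's theorem completes the proof.
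\end{proof}

\subsection{Opening the loops}

In this subsection $G$ is an $\alpha$-expander with degrees at most $\Delta$ and no nonempty loop shorter than $g$. We let $g\to\infty$ with $N\ge g$ and the other parameters fixed, and we put $\lambda=\lceil\ln g\rceil$. We write $|P|$ for the number of nodes of a path $P$. The \emph{mass} of a family of paths is its total number of nodes.

Fix a set $A$ of at least $\rho N$ nodes. An \emph{entrance} of a packing $Q$ is a path from $A$ that meets $Q$ exactly in its last node. An \emph{exit} is a path to $A$ that meets $Q$ exactly in its first node. In both cases the node on $Q$ is called the \emph{foot}.

\begin{lemma}
There are constants $c,t>0$, depending only on $\alpha,\Delta,\rho$, such that the following holds for each fixed $\gamma\in(0,1)$ and large $g$. For every packing $Q$ with at least $\rho N$ nodes there are a packing $Q'$ and a family $\cU$ of paths, disjoint from each other and from $Q'$, with these properties.
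\begin{itemize}
\item[(i)] $Q'\cup\cU$ differs from $Q$ in $o(N)$ links, and has $O(Ng^{-\gamma})$ nodes outside $Q$.
\item[(ii)] $\cU$ has mass at least $cN$, and $g^\gamma\le|P|\le g^{\gamma+o(1)}$ for all $P\in\cU$.
\item[(iii)] There are a collection of disjoint entrances of $Q$ and a collection of disjoint exits of $Q$, each entrance or exit having at most $t$ nodes. Every $P\in\cU$ has at least $g^\gamma$ of the entrance feet among its first $|P|/\lambda$ nodes, and at least $g^\gamma$ of the exit feet among its last $|P|/\lambda$ nodes.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma 2(a) between $A$ and $Q$ in both directions, and cut the paths at their first or last node on $Q$, respectively. This gives at least $2\kappa N$ disjoint entrances and at least $2\kappa N$ disjoint exits with at most $t=t(\rho N)$ nodes, for a constant $\kappa>0$. The \emph{ball} of a node consists of the nodes within distance $t(\kappa N/2)$ of it, ignoring directions. Balls have $O(1)$ nodes. Let $T$ be the successor map along $Q$.

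\emph{Choice of scale.} Put $s=\lceil\sqrt\lambda\rceil$, so that $\lambda^{O(s)}=g^{o(1)}$. Consider the scales
\[
j=\lceil g^\gamma\rceil\lambda^{3i},\qquad K=j\lambda^2,\qquad 1\le i\le s .
\]
A node is \emph{bad} for a scale if its ball contains two nodes $x$ and $T^nx$ of $Q$ with $j\le n\le3K$. The intervals $[j,3K]$ are disjoint and lie below $g$, and an ordered pair of nodes determines at most one $n<g$. So each node is bad for $O(1)$ scales. Fix a scale with $O(N/s)=o(N)$ bad nodes.

Call a node $v$ of $Q$ \emph{in-rich} if at least $\kappa j\lambda$ of the nodes $T^{j+n}v$, $0\le n<j\lambda$, are entrance feet. Define \emph{out-rich} in the same way, with $T^{-j-n}v$ and exit feet. Each foot is counted $j\lambda$ times, so there are at least $\kappa N$ nodes of each kind.

\emph{One move.} Let $\mu=\mu(Q)$. Let $v$ be in-rich and not bad, and let $v'$ be out-rich. Suppose that a $\mu$-walk goes from $v^+$ to $(v')^-$ inside the ball of $v$. The steps $(Tx)^-\to x^+\to x^-$ let a $\mu$-walk run backwards along $Q$. Using them at both ends, extend the walk so that it goes from $(T^jv)^-$ to $(T^{-j}v')^+$. Erasing closed subwalks leaves an alternating path whose first and last edges belong to $\mu$. The \emph{move} exchanges the matched and unmatched edges of this path. It leaves exactly the two end vertices unmatched.

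The move preserves the two stretches
\begin{equation}
T^jv\to\dots\to T^{j+K}v,\qquad T^{-j-K}v'\to\dots\to T^{-j}v' .
\label{stretch}
\end{equation}
Indeed, both avoid the ball, because $v$ is not bad. For the same reason we cannot have $T^nv=T^{-n'}v'$ with $0\le n,n'\le j+K$ and $\max(n,n')\ge j$. Hence the walk meets the copies of the nodes in (\ref{stretch}) only at its two end vertices. The move changes $O(j)$ links and introduces $O(1)$ nodes outside $Q$.

\emph{Many moves.} The \emph{zone} of $v$ consists of its ball and of all nodes $T^nx$, $|n|\le2K$, with $x$ a node of $Q$ in the ball. It contains the move and both stretches. A zone meets the zones of $O(K)$ nodes. Choose moves with disjoint zones greedily. Lemma 2(b) supplies a further move as long as $\kappa N/2$ in-rich nodes that are not bad remain available. We obtain $m$ moves, where
\[
2cN/K\le m\le N/K
\]
and $c>0$ depends only on $\alpha,\Delta,\rho$. Perform them all. This changes $O(mj)=o(N)$ links and introduces $O(m)$ nodes. The resulting configuration has exactly $m$ open paths. Each begins with a stretch of the first kind in (\ref{stretch}) and ends with one of the second kind. Since $j\lambda=K/\lambda$ and $\kappa j\lambda\ge g^\gamma$, each satisfies (iii).

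\emph{Closing the very long paths.} Among the values $K'=\lambda^{2i}K$, $1\le i\le s$, choose one for which the open paths with $K'<|P|\le\lambda^2K'$ have mass at most $N/s$. Delete those paths. Set aside the open paths with $|P|\le K'$. At most $N/K'=o(m)$ of the $m$ paths are longer than $K'$, so the paths set aside have mass at least $(2c-o(1))N$.

The rest of the configuration has at most $N/(\lambda^2K')$ open paths. Since $\ln(\lambda^2K')\le\lambda$, Lemma 2(c) turns it into a packing $Q'$ by changing $O(N/(\lambda K'))$ links. The paths set aside that meet $Q'$ therefore have mass $O(N/\lambda)$. Discard them, and let $\cU$ consist of the others. Then (i) and (ii) hold.
\end{proof}

\subsection{Joining the paths}

\begin{proof}[Proof of Theorem 1]
Let $F$ be the given configuration. We take $\delta$ small in terms of $\alpha$ and $\eps$, and then let $g\to\infty$.

\emph{Step 1: the reservoir.} Remove the given set meeting the short loops, and the at most $\delta N$ nodes of degree above $\Delta=2d/\delta$. Lemma 1 gives an $(\alpha/4)$-expander $G_1$ in the remainder that misses $O(\delta N)$ nodes. From now on we work in $G_1$ and write $N$ for its size. It contains a nonempty loop, so $N\ge g$.

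Put $\rho=\delta$, and take $C$, $c$ and $t$ from Lemmas 3 and 4 for $G_1$. Set
\[
J=\lceil2/c\rceil,\qquad\gamma=\frac1{J+1},\qquad\eta=g^{-\gamma/(8C)} .
\]
Let $A\subset R$ be given by Lemma 3. By Lemma 1, $G_1-R$ contains an $(\alpha/16)$-expander $G_2$ that misses $O(\delta N)$ further nodes. The restriction of $F$ to $G_2$ loses $O(\delta N)$ links and has $O(\delta N)$ open paths. Lemma 2(c), applied in $G_2$, gives a packing $Q_1$ that avoids $R$ and differs from $F$ in $O(\delta\ln(1/\delta))N$ links. The implied constants in this step depend only on $\alpha$. It therefore suffices to find a loop that differs from $Q_1$ in at most $\delta N+o(N)$ links.

\emph{Step 2: the stages.} For $k=1,2,\dots$, as long as $Q_k$ has at least $\delta N$ nodes, apply Lemma 4 to it in $G_1$ with exponent $k\gamma$. Call the results $Q_{k+1}$ and $\cU_k$. Each stage shrinks the packing by at least $cN/2$ nodes, so there are at most $J$ stages and all the exponents are below $1$. Discard the final packing, which has fewer than $\delta N$ links.

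Let $Y_k$ be the set of nodes of $Q_{k+1}\cup\cU_k$ outside $Q_k$, and put $Y=\bigcup_kY_k$. Then $|Y|=O(Ng^{-\gamma})$. For each $k$, discard the paths of earlier stages that meet $Y_k$. Their mass is at most $O(Ng^{-k\gamma})\,g^{(k-1)\gamma+o(1)}=o(N)$. The remaining paths are disjoint. Those of stage $k$ or later lie in $Q_k\cup Y$. In particular, the paths meet $R$ only inside $Y$.

\emph{Step 3: clearing the routes.} An entrance or exit of stage $k$ may cross paths of earlier stages. Delete each path independently with probability $1/\lambda$. Call an entrance or exit \emph{clear} if every path of an earlier stage that it meets has been deleted. This has probability at least $\lambda^{-t}$.

For a path $P$ of stage $k$, fix $n_k=\lceil g^{k\gamma}\rceil$ of its entrances from Lemma 4(iii). Each meets at most $t$ earlier paths. As the entrances are disjoint, each earlier path meets at most $g^{(k-1)\gamma+o(1)}$ of them. The number of clear entrances thus has mean at least $n_k\lambda^{-t}$ and variance at most $n_kg^{(k-1)\gamma+o(1)}$. By Chebyshev's inequality it is below $n_k\lambda^{-t}/2$ with probability at most $g^{-\gamma+o(1)}$. The same holds for exits.

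Delete also the paths for which either number is this small. The expected mass deleted in this step is $o(N)$. Fix an outcome with loss $o(N)$, and let $\cU$ be the family of all surviving paths. It differs from $Q_1$ in at most $\delta N+o(N)$ links. Every $P\in\cU$ has at least $|P|g^{-o(1)}$ clear entrances and at least that many clear exits. A clear entrance or exit that avoids $Y$ meets $\cU$ only at its foot.

\emph{Step 4: connectors.} A \emph{connector} from $P$ to $P'$ is a path from one of the last $|P|/\lambda$ nodes of $P$ to one of the first $|P'|/\lambda$ nodes of $P'$, whose interior avoids $\cU$ and has at most $g^{\gamma/4}$ nodes. We claim:
\begin{quote}
$(*)$ If two disjoint subfamilies of $\cU$ each have mass at least $N/\lambda$, and $|X|\le Ng^{-\gamma/2}$, then there is a connector from the first to the second whose interior avoids $X$.
\end{quote}
The first subfamily has $Ng^{-o(1)}$ clear exits, and each node lies on at most $J$ of them. Those that avoid $X\cup Y$ therefore end in a set $S_1\subset A$ with $Ng^{-o(1)}\ge\eta N$ nodes. The clear entrances of the second subfamily give a set $S_2$ in the same way.

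By Lemma 3, $R$ contains at least $Ng^{-\gamma/8}$ disjoint paths from $S_1$ to $S_2$. At least half of them avoid $X\cup Y$, and hence avoid $\cU$. One of these has at most $2g^{\gamma/8}$ nodes. Attach the corresponding exit and entrance, and erase closed subwalks. This proves $(*)$.

\emph{Step 5: one loop.} If $\cU$ has mass below $10N/\lambda$, the empty loop suffices. Otherwise we run a depth-first search on $\cU$, as in \cite{BKS}. Let $X$ be the union of the interiors of all connectors used so far. If the path on top of the stack has a connector to an unvisited path with interior avoiding $X$, push that path. If not, declare the top path finished and remove it. When the stack is empty, push any unvisited path.

There are at most $Ng^{-\gamma}$ paths, so $|X|\le Ng^{-3\gamma/4}$ throughout. Each path has at most $g^{1-\gamma+o(1)}\le N/\lambda$ nodes. Stop when the unvisited mass first falls below $2N/\lambda$; it is then still at least $N/\lambda$. No connector with interior avoiding $X$ leads from a finished path to an unvisited one. By $(*)$ the finished mass is below $N/\lambda$.

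Take a top part and a bottom part of the stack, each of mass between $N/\lambda$ and $2N/\lambda$. By $(*)$ there is a connector from the top part to the bottom part with interior avoiding $X$. It closes a loop through paths that carry all but $7N/\lambda$ of the mass of $\cU$. The loop omits at most a fraction $2/\lambda$ of each of these paths, and its connectors have $o(N)$ links in total. So it differs from $\cU$ in $o(N)$ links.
\end{proof}

\subsection{Counting}

Fix $\alpha$ and $d\ge1$. A sequence of networks with $N\to\infty$ is \emph{admissible} if
\begin{itemize}
\item $M\le dN$;
\item the networks are $(\alpha,o(1))$-expanders;
\item for each fixed $g$, some set of $o(N)$ nodes meets all nonempty directed loops shorter than $g$.
\end{itemize}
It is \emph{tree-like} if the last condition also holds when directions are ignored. Let $\bar\sigma$ be the least concave function on $[0,L_{\max}/N]$ with $\bar\sigma(L/N)\ge N^{-1}\ln\cN_L$ for all $L\le L_{\max}$. Since $\cN_L\le2^M$, we have $0\le\bar\sigma\le d$.

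\begin{lemma}
Fix $\eps,\tau>0$. There is $z_0>0$, depending only on $\alpha,d,\eps,\tau$, such that along any admissible sequence, for large $N$:
\begin{itemize}
\item[(a)] $0\le f(u,z)-f(u)\le\eps$ whenever $0\le z\le z_0$ and $|\ln u|\le\tau$;
\item[(b)] for each $\ell\in[0,L_{\max}/N]$ there is $L$ with $|L-\ell N|\le\eps N$ and $N^{-1}\ln\cN_L\ge\bar\sigma(\ell)-\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a small $\eta>0$, take $\delta\le\eta$ from Theorem 1 with accuracy $\eta$. For large $N$:
\begin{quote}
$(**)$ Every matching with at most $\delta N$ unmatched vertices differs in at most $4\eta N$ edges from the perfect matching of a single loop.
\end{quote}
Indeed, at most $\eta N$ links differ, and an idle edge can differ only at an end of such a link or at an unmatched vertex. Also, at most $\exp(O(\eta\ln(1/\eta))N)$ edge sets lie within $5\eta N$ edges of a given one.

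(a) The lower bound is immediate. For $z\le1$, the matchings covered by $(**)$ contribute at most $\exp\big(Nf(u)+\tau\eta N+O(\eta\ln(1/\eta))N\big)$ to $Z(B)$. The others contribute at most $2^{M+N}e^{\tau N}z^{\delta N}$, which is below $1$ for small $z$. As $f(u)\ge0$, it suffices to choose $\eta$ and then $z_0$ small.

(b) We use the exchange argument of \cite{JS}. Take loops of lengths $L_1,L_2$, with perfect matchings $\mu_1,\mu_2$. Their symmetric difference is a union of alternating cycles. List its edges cycle by cycle, going around each cycle, in an order that depends only on this edge set. Exchange the first $n$ edges between $\mu_1$ and $\mu_2$, obtaining edge sets $\nu_1,\nu_2$. For some $n\le2N$, each has $(L_1+L_2)/2+O(1)$ links.

The triple $(\nu_1,\nu_2,n)$ determines the two loops, because the symmetric difference is unchanged. After deleting at most two edges, each $\nu_i$ is a matching with $O(1)$ unmatched vertices. Applying $(**)$ with $\eta$ arbitrarily small gives
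\[
\cN_{L_1}\cN_{L_2}\le e^{o(N)}\cN_L^2\qquad\text{for some }L=\tfrac12(L_1+L_2)+o(N),
\]
uniformly in $L_1$ and $L_2$. The point $(\ell,\bar\sigma(\ell))$ is a convex combination of two points $(L_i/N,N^{-1}\ln\cN_{L_i})$. Approximate its weights by dyadic fractions, to within $\eps/(2d)$, and apply the last inequality a bounded number of times.
\end{proof}

\section{The algorithm}

The algorithm takes an accuracy $\eps\in(0,1]$ and three constants $z$, $\Delta$, $n$. Put $\tau=2(d+2)/\eps$, and let $\ln u$ range over a grid in $[-\tau,\tau]$ of spacing at most $\eps/4$.
\begin{itemize}
\item Delete the links at nodes of degree above $\Delta$.
\item In the tree-like case, for each $u$ start all messages at $1/z$ and iterate (\ref{BP}) $n$ times. Let $N\tilde f(u)$ be the right side of (\ref{fB}).
\item In the general case, let $N\tilde f(u)$ instead be the right side of (\ref{tel}). Evaluate each ratio by following (\ref{rec}) to depth $n$ and substituting $1/z$ there.
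\item Return
\[
\tilde\sigma(\ell)=\min_u\,[\tilde f(u)-\ell\ln u],\qquad
\tilde\ell=\max\{\ell\in[0,1]:\tilde\sigma(\ell)\ge-\eps\}.
\]
\end{itemize}

\begin{theorem}
The constants $z,\Delta,n$ can be chosen in terms of $\alpha,d,\eps$ alone so that the algorithm takes $O(N)$ arithmetic operations and, along any admissible sequence, for large $N$:
\begin{itemize}
\item[(i)] $N^{-1}\ln\cN_L\le\tilde\sigma(L/N)+\eps$ for every $L\le N$;
\item[(ii)] if $\ell\in[0,1]$ and $\tilde\sigma(\ell)\ge-\eps$, then $N^{-1}\ln\cN_L\ge\tilde\sigma(\ell)-\eps$ for some $L$ with $|L-\ell N|\le\eps N$;
\item[(iii)] $|L_{\max}-\tilde\ell N|\le\eps N$.
\end{itemize}
If the sequence is also tree-like, then for every $u>0$
\begin{equation}
f(u)-f_{\rm Bethe}(u,0)\to0 .
\label{exact}
\end{equation}
\end{theorem}

\begin{proof}
\emph{The free energy.} We first arrange that $|\tilde f-f|\le\eps/4$ on the grid. Choose $z\in(0,1)$ by Lemma 5(a), with accuracy $\eps/12$. A matching has at most $4dN/\Delta$ links at nodes of degree above $\Delta$. Removing them reduces its weight by a factor of at most $(e^\tau/z^2)^{4dN/\Delta}$. This map is at most $\exp(O(\Delta^{-1}\ln\Delta)N)$ to one. So for large $\Delta$ the first step changes $f(u,z)$ by at most $\eps/12$.

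Now (\ref{decay}) holds with $D=1+\Delta e^\tau$. A large constant $n$ therefore gives $f(u,z)$ in the general case, and $f_{\rm Bethe}(u,z)$ in the tree-like case, to within $\eps/24$ on the reduced network. Both computations take $O(N)$ operations.

In the tree-like case we must compare these two free energies on the reduced network. Replace $z$ by a variable $\zeta\ge z$. The derivative of $Nf(u,\zeta)$ in $\zeta$ is $\sum_ar(B,a)$. The function $\max\Phi_\zeta$ is convex in $\ln\zeta$ with slope $\sum_ap_a$, so its derivative in $\zeta$ is $\sum_ah_a$.

Fix $k$. For all but $o(N)$ vertices $a$, the neighbourhood of depth $k$ in $B$ is a tree, and there the recursions (\ref{rec}) and (\ref{h}) coincide. By (\ref{decay}), $|r(B,a)-h_a|\le q^kD/\zeta^3$ for these vertices, where $q=D/(D+z^2)$. The bound $D/\zeta^3$ holds for all vertices. Both free energies differ from $2\ln\zeta$ by a quantity that vanishes as $\zeta\to\infty$. Integrating from $z$ to $\infty$ gives
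\begin{equation}
|f(u,z)-f_{\rm Bethe}(u,z)|\le(q^k+o(1))D/z^2 .
\label{local}
\end{equation}
As $k$ is arbitrary, the difference tends to zero.

\emph{The entropy.} Part (i) follows from $u^L\cN_L\le e^{Nf(u)}$. For (ii), note that $f(u)=\max_{\ell'}[\bar\sigma(\ell')+\ell'\ln u]+o(1)$, and that $f(u)-\ell\ln u$ is $1$-Lipschitz in $\ln u$. The minimax theorem gives
\[
\tilde\sigma(\ell)\le\max_{\ell'}\,[\bar\sigma(\ell')-\tau|\ell-\ell'|]+\eps/2+o(1).
\]
If $\tilde\sigma(\ell)\ge-\eps$, a maximizer has $|\ell-\ell'|\le(d+2)/\tau=\eps/2$ and $\bar\sigma(\ell')\ge\tilde\sigma(\ell)-\eps/2-o(1)$. Lemma 5(b), applied at $\ell'$ with accuracy $\eps/4$, proves (ii). Finally, (i) gives $L_{\max}\le\tilde\ell N$, and (ii) gives $L_{\max}\ge(\tilde\ell-\eps)N$.

\emph{Proof of (\ref{exact}).} On $[0,1]$ the function $x\ln x$ is H\"older continuous with exponent $1/2$. So for $\eta\le1$, changing the $p_e$ by a total of $\eta N$ changes $\Phi_z$ by $O(\sqrt\eta+\eta|\ln z|)N$. Setting $p_e=0$ on the deleted links is such a change, with $\eta\le4d/\Delta$. Hence the first step of the algorithm also changes $f_{\rm Bethe}(u,z)$ arbitrarily little when $\Delta$ is large. With (\ref{local}), this shows that $f(u,z)-f_{\rm Bethe}(u,z)\to0$ on the original networks, for each $z\in(0,1)$.

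By Lemma 5(a), it remains to show that $f_{\rm Bethe}(u,z)-f_{\rm Bethe}(u,0)$, which is nonnegative, is small for small $z$ and large $N$. Let $p$ maximize $\Phi_z$. The matching of all idle edges shows that $\Phi_z(p)\ge0$, while $\Phi_1(p)=O(N)$. Hence $\sum_ap_a=O(N/|\ln z|)$.

Since $B$ is bipartite, $p$ is the mean of a random matching. Fix $\eta$, with $\delta$ as in $(**)$. By Markov's inequality, for small $z$ this matching has more than $\delta N$ unmatched vertices with probability at most $\eta$. In that event replace it by the idle matching, and otherwise by the perfect matching from $(**)$. The new mean $p'$ has all $p'_a=0$, and $\sum_e|p_e-p'_e|\le6\eta N$. Therefore
\[
\Phi_z(p)\le\Phi_1(p)\le\Phi_0(p')+O(\sqrt\eta)N\le Nf_{\rm Bethe}(u,0)+O(\sqrt\eta)N .\qedhere
\]
\end{proof}

\section{Application of the algorithm to families of directed networks}

Consider first a tree-like admissible sequence with all in-degrees and out-degrees equal to $k\ge2$. For an example, orient a $2k$-regular expander of large girth \cite{LPS} along an Euler tour. Every cut is then crossed equally often in both directions, so the directed network expands.

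The marginals $p_e=\ell/k$ on links and $p_e=1-\ell$ on idle edges are stationary for $\Phi_0$ when $u=(k-\ell)/(k^2(1-\ell))$. This determines $f_{\rm Bethe}(u,0)$ for $u>1/k$, and by monotonicity it vanishes for $u\le1/k$. By (\ref{exact}) and Legendre duality, $L_{\max}=(1-o(1))N$ and
\begin{equation}
\bar\sigma(\ell)\to\ell\ln k+(k-\ell)\ln(1-\ell/k)-(1-\ell)\ln(1-\ell),\qquad0<\ell<1 .
\end{equation}
By Lemma 5(b), this entropy is attained by single loops of length $(\ell+o(1))N$. The formula holds for every such sequence, with no average over an ensemble. Its slope at $\ell=0$ is $\ln k$, which matches the growth rate of small loops found in \cite{BG}.

Now add to these networks any set of links $i\to j$ that shortcut a path of two links. Expansion is preserved, and the length of the shortest directed loop is at least half of what it was. The new networks can be irregular and can have a feed-forward triangle at every node. They are still admissible, so Theorem 2 applies with the general form of the algorithm.

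Neither structural hypothesis of Theorem 1 can be dropped. A disjoint union of $\sqrt N$ loops of length $\sqrt N$ is tree-like but does not expand. It has a spanning packing, although $L_{\max}=o(N)$. For the other hypothesis, take an expander and attach to each node $i$ two new nodes, with links $i\leftrightarrow i'\leftrightarrow i''$. The result is still an expander, but it has many short loops. A packing covers two thirds of its nodes, while no single loop covers more than one third.

\section{Conclusions}

In sparse directed expanders with few short directed loops, requiring a packing to be a single loop costs no entropy per node. The entropy of large loops can therefore be computed in linear time, and in the tree-like case it is given by the Bethe prediction of \cite{BG}.

The guarantee is asymptotic. It resolves lengths to within $\eps N$ and counts to within a factor $e^{\eps N}$. The sizes required by the proof are very large, so it does not address the errors on small food webs reported in \cite{BG}. A useful bound on these finite-size errors remains to be found.

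\end{document}
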